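\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Closed Reeb orbits and scalar curvature]{Closed Reeb orbits on compact Sasaki manifolds with positive scalar curvature}
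\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{2n+1}$ be a compact Sasaki manifold with average transverse Chern scalar curvature $\hat S$, and let $T_1\le T_2\le\cdots$ be the periods of its Reeb flow. We prove that $\hat S\cdot T_k\le4\pi n(n+k)$. The constant is optimal for all $n$ and $k$, and for $k=1$ it is attained only by the Hopf flow. Consequently, if the scalar curvature is at least that of the unit sphere, then either $M$ has a closed geodesic shorter than $2\pi$ or $M$ is the unit sphere. We also characterize irrational ellipsoids by a sharp inequality for the sum of the reciprocal periods. Nothing is assumed about the regularity of the Reeb field or about the first Chern class.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of systolic geometry is to bound the length of the shortest closed geodesic in terms of curvature. On a closed surface of Gaussian curvature at least $1$, this length is at most $2\pi$ by classical results of Lyusternik--Schnirelmann and Toponogov. Gromov conjectured that a positive lower bound on the \emph{scalar} curvature controls it in every dimension. Liokumovich--Maximo--Rotman \cite{LMR} proved this for three-manifolds, obtaining the bound $22500$ when $\scal\ge6$. Under a positive lower bound on Ricci curvature, Rotman \cite{Rot} gave an estimate in all dimensions. Neither estimate recovers the value $2\pi$ of the round sphere.

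There is a parallel problem for Reeb flows. The role of total curvature is then played by the Ruelle invariant, which measures the average rotation of the linearized flow; see Hutchings \cite{Hut}. For boundaries of convex domains, Chaidez--Edtmair \cite{CE1,CE2} bounded the product of the least period and the average rotation by a dimensional constant. They also showed that no such bound holds for all contact forms.

Sasaki manifolds belong to both settings, since their Reeb orbits are geodesics of unit speed. A compact Sasaki manifold $M^{2n+1}$ has at least $n+1$ closed Reeb orbits \cite{Ruk}, although almost all of its orbits may fail to close. We determine the optimal bound that scalar curvature imposes on the closed ones. Throughout, $M$ is connected and $n\ge1$. We write $T_1$ for the least period of a Reeb orbit, $S^T$ for the Chern scalar curvature of the transverse K\"ahler metric, and $\hat S$ for the average of $S^T$. The Riemannian scalar curvature is $\scal=2S^T-2n$.

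\begin{theorem}\label{thm:first}
Every compact Sasaki manifold $M^{2n+1}$ satisfies
\[
\hat S\cdot T_1\le4\pi n(n+1).
\]
Equality holds if and only if the cone over $M$ is biholomorphic to $\CC^{n+1}\setminus\{0\}$, with the Reeb field corresponding to a constant multiple of the Hopf field.
\end{theorem}

\begin{corollary}\label{cor:geodesic}
Let $M^{2n+1}$ be a compact Sasaki manifold with $\scal\ge2n(2n+1)$. Then either $M$ has a closed Reeb orbit, and hence a closed geodesic, of length less than $2\pi$, or $M$ is isometric to the unit sphere.
\end{corollary}

For K\"ahler manifolds, sharp bounds on the $2$-systole in terms of scalar curvature are due to Sha \cite{Sha} for surfaces and to Tsiamis \cite{Tsi} in all dimensions. If the Reeb flow is a free circle action, Theorem~\ref{thm:first} follows from Mori's cone theorem \cite{Mor82} and the Kobayashi--Ochiai theorem \cite{KO}. The closest earlier result for other Reeb fields is due to Li--Zhou \cite{LZ}. Using orbifold rational curves, as in Chen--Tseng \cite{CT}, they bound the minimal log discrepancy of an isolated Fano cone singularity by its dimension. For such cones the inequality of Theorem~\ref{thm:first} is implicit in their work.

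Our method applies to all Sasaki manifolds and controls all the periods. Let $\varphi_t$ be the Reeb flow. We call $T>0$ a \emph{period} if $\Fix(\varphi_T)\ne\emptyset$, and we give it the multiplicity $\frac12(1+\dim\Fix(\varphi_T))$, where $\dim$ is the largest dimension of a component. Let $T_1\le T_2\le\cdots$ be the periods, repeated according to multiplicity. Similar higher systoles of contact three-manifolds are compared with the volume in \cite{ALM}. We call $M$ an \emph{ellipsoid} with weights $w_0,\dots,w_n>0$ if its cone is biholomorphic to $\CC^{n+1}\setminus\{0\}$ in such a way that $\varphi_t(z)=(e^{iw_at}z_a)_a$.

\begin{theorem}\label{thm:refined}
Let $M^{2n+1}$ be a compact Sasaki manifold.
\begin{enumerate}[\normalfont(1)]
\item \emph{(Theorem \ref{thm:higher})} For every $k\ge1$,
\[
\hat S\cdot T_k\le4\pi n(n+k).
\]
The ellipsoid with weights $(1,\dots,1,k)$ gives equality. Whenever equality holds, $\varphi_{T_k}$ is the identity and the orbit space is a Fano orbifold.
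\item \emph{(Corollary \ref{cor:sum} and Theorem \ref{thm:ellipsoid})} If there are only finitely many simple closed Reeb orbits, of lengths $\ell_1,\dots,\ell_r$, then
\[
\hat S\le4\pi n\sum_{i=1}^r\frac1{\ell_i},
\]
with equality if and only if $M$ is an ellipsoid.
\end{enumerate}
\end{theorem}

For $k\ge2$ we do not determine whether ellipsoids are the only equality cases in (1).

\subsection*{Idea of the proof}

We approximate the Reeb field by periodic ones, whose orbit spaces are polarized orbifolds $(\cX,L)$. As in \cite[Proposition~3.1]{Sha}, a bound on the average scalar curvature follows once a class $K_\cX+cL$ is shown to be nef, and equality forces this class to be numerically trivial. The difficulty is that the isotropy groups grow without bound along the approximation. Degrees of curves then have large denominators, and a bound on the length of extremal rays does not give the required constant.

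We work instead on the affine cone $Y$ over $M$. A map from a curve to $\cX$ is a nowhere vanishing section of a bundle with fibre $Y$, and we consider all sections of this bundle. The main observation is that if a section approaches the vertex to weighted order $\tau$, then its leading coefficient is a fixed point of $\varphi_{2\pi\tau}$. Raising the order of vanishing therefore costs one equation for each period that is passed, counted with multiplicity. This bounds the dimension of the space of sections from above, and Mori's Frobenius argument \cite{Mor79} bounds it from below. Imposing conditions at many points of the curve goes back to Miyaoka--Mori \cite{MM}. The sharp count of $n+1$ conditions per point for varieties is due to Jovanovic--Lehmann--Riedl \cite{JLR}.

When there are finitely many closed orbits, we give a second proof using Hilbert series. It is independent of the first and identifies the equality case.

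\subsection*{Why the Sasaki setting is special}

The Reeb field of a Sasaki manifold is both a unit Killing field and the Reeb field of a contact form. Neither property alone gives a bound. The product of the unit $2$-sphere with a circle has $\scal=2$ and a unit Killing field whose orbits have any prescribed length. For contact forms there are the examples of \cite{CE1}. What we use is that the flow extends to a linear flow on an affine variety. Even then, only the exceptional orbits need be short: on the ellipsoid with weights $(1,\dots,1,k)$ a general orbit has length $2\pi$, while $\hat S=2n(n+k)$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} expresses the periods and $\hat S$ in terms of the cone. Section~\ref{sec:proof} contains the nefness estimate and the proofs of Theorem~\ref{thm:first} and Corollary~\ref{cor:geodesic}. Section~\ref{sec:higher} treats the higher periods, and Section~\ref{sec:hilbert} gives the Hilbert series argument.

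\section{Preliminaries}\label{sec:prelim}

Our reference for Sasaki geometry is \cite{BG}. A Riemannian manifold $(M,g)$ is Sasaki if the cone $(\RR_{>0}\times M,\,dr^2+r^2g)$ is K\"ahler. The Reeb field is $\xi=J(r\partial_r)$, the contact form is $\eta=g(\xi,\cdot)$, and the transverse K\"ahler form is $\omega^T=\frac12d\eta=i\partial\bar\partial\log r$. If $\rho^T$ denotes the transverse Ricci form, then the Ricci form of the cone is $\rho^T-2(n+1)\omega^T$. We put
\begin{equation}\label{eq:mu}
\mu:=\frac{\hat S}{2n}=\frac{\int_M\rho^T\wedge(\omega^T)^{n-1}\wedge\eta}{2\int_M(\omega^T)^n\wedge\eta}.
\end{equation}

Let $\TT$ be the closure of the Reeb flow in the isometry group; it is a compact torus. We use the following structure theorem \cite{OV}, \cite[Section~3]{vC}, \cite[Section~2]{CS}. The cone together with its vertex is a normal affine variety $Y$ of dimension $n+1$. There is a closed embedding $Y\subset\CC^N$ sending the vertex to $0$, in which $\TT$ acts diagonally and
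\[
\varphi_t(z)=(e^{iw_1t}z_1,\dots,e^{iw_Nt}z_N),\qquad w_a>0.
\]
We may assume that no coordinate vanishes identically on $Y$. The ideal of $Y$ is generated by eigenvectors of $\TT$.

For $\tau\ge0$, the fixed locus of $\varphi_{2\pi\tau}$ on $Y$ is
\[
Y^\tau:=\{z\in Y\mid z_a=0\text{ whenever }\tau w_a\notin\ZZ\}.
\]
Thus $Y^0=Y$. For $\tau>0$, the complex dimension of $Y^\tau$ is the multiplicity of $2\pi\tau$ as a period. It vanishes unless $\tau$ lies in the discrete set $\Lambda:=\bigcup_aw_a^{-1}\ZZ_{\ge0}$. For $\lambda>0$ we define
\begin{equation}\label{eq:nu}
\nu(\lambda):=\sum_{0\le\tau<\lambda}\dim Y^\tau=n+1+\#\{k\mid T_k<2\pi\lambda\}.
\end{equation}
To detect equality we also need
\begin{equation}\label{eq:c}
\sigma(\lambda):=\max\Bigl\{\frac{\lambda w_a}{\lceil\lambda w_a\rceil}\ \Big|\ \lambda w_a\notin\ZZ\Bigr\},
\qquad
c(\lambda):=\frac{\nu(\lambda)-1+\sigma(\lambda)}{\lambda},
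\end{equation}
with the convention that $\sigma(\lambda)=1$ if all $\lambda w_a$ are integers. Hence $\sigma(\lambda)=1$ exactly when $\varphi_{2\pi\lambda}$ is the identity. Otherwise $\sigma(\lambda)<1$, and $\dim Y^\lambda\le n$ because $Y$ is irreducible.

Suppose that $\xi'\in\operatorname{Lie}(\TT)$ generates a circle and has positive weights. Write these as $v_a/q$, where $q>0$ and the $v_a$ are positive integers with greatest common divisor $1$. Let $\CC^*$ act with weights $v=(v_a)$. Then
\[
\cX_v:=[(Y\setminus\{0\})/\CC^*]
\]
is a projective orbifold of dimension $n$. It carries an ample orbifold line bundle $L$ such that $z_a$ is a section of $L^{v_a}$. We write $K$ for its orbifold canonical class, and regard $K$ and $L$ as rational classes on the coarse space.

\begin{lemma}\label{lem:approx}
As $\xi'\to\xi$ through generators of circles,
\begin{equation}\label{eq:slope}
\frac{-K\cdot L^{n-1}}{q\,L^n}\longrightarrow\mu .
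\end{equation}
If $\xi$ itself generates a circle and $\xi'=\xi$, the two sides are equal.
\end{lemma}

\begin{proof}
For $\xi'$ near $\xi$ we have $\eta(\xi')>0$. The form $\eta'=\eta/\eta(\xi')$ and the given CR structure then define a Sasaki structure with Reeb field $\xi'$ \cite[Chapter~8]{BG}. It depends smoothly on $\xi'$, so its invariant \eqref{eq:mu} tends to $\mu$. Each orbit of $\RR_{>0}\subset\CC^*$ in $Y\setminus\{0\}$ crosses $M$ once and transversally. Hence the orbit space of $\xi'$, with its transverse complex structure, is $\cX_v$. The form $\eta'/q$ is a connection on the circle orbibundle $M\to\cX_v$, so $[\frac12d\eta']=\pi q\,c_1(L)$. The transverse Ricci form represents $-2\pi c_1(K)$. Substituting these classes in \eqref{eq:mu} gives the left side of \eqref{eq:slope}.
\end{proof}

\begin{example}\label{ex:ellipsoid}
Let $M$ be an ellipsoid with weights $w_0,\dots,w_n$. Each $\cX_v$ is a weighted projective space with $-K=(\sum v_a)L$, so
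\[
\mu=w_0+\dots+w_n .
\]
The periods, with multiplicity, are the numbers $2\pi j/w_a$ with $j\ge1$ and $0\le a\le n$. For the weights $(1,\dots,1,k)$ we get $T_j=2\pi j/k$ when $j\le k$, and therefore $\hat S\cdot T_k=4\pi n(n+k)$. There are finitely many simple closed orbits exactly when $w_a/w_b$ is irrational for all $a\ne b$. Their lengths are then $\ell_a=2\pi/w_a$, and $\hat S=4\pi n\sum1/\ell_a$.
\end{example}

\section{Proof of Theorem \ref{thm:first}}\label{sec:proof}

Fix $\lambda>0$ and integer weights $v$ as above, and put
\[
\theta:=\max_a\frac{v_a}{w_a}.
\]
Let $C$ be a smooth connected projective curve, and let $\cL$ be a line bundle on $C$. The equations of $Y$ are homogeneous for $v$. They therefore define a Zariski locally trivial bundle $\cY\to C$ with fibre $Y$ inside the total space of $\bigoplus_a\cL^{v_a}$. Its sections form a closed subscheme
\[
Q(C,\cL)\subset\bigoplus_aH^0(C,\cL^{v_a}).
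\]
We need to bound the dimension of this scheme in positive characteristic, so we state the estimate over an arbitrary field.

\begin{lemma}\label{lem:upper}
Let $Y\subset\mathbb A^N$ be a closed subscheme over an algebraically closed field. Suppose that $0\in Y$ and that $Y$ is defined by polynomials homogeneous for both $w\in\RR_{>0}^N$ and $v\in\ZZ_{>0}^N$. Define $Y^\tau$, $\nu(\lambda)=\sum_{0\le\tau<\lambda}\dim Y^\tau$, $\sigma(\lambda)$ and $c(\lambda)$ as above, and assume that $\dim Y^\lambda<\dim Y$ if $\sigma(\lambda)<1$. If $d=\deg\cL\ge0$, then
\[
\dim Q(C,\cL)\le\theta\,c(\lambda)\,d+\nu(\lambda).
\]
\end{lemma}

\begin{proof}
Write $Q=Q(C,\cL)$, $\nu=\nu(\lambda)$ and $\sigma=\sigma(\lambda)$. All closed subsets carry their reduced structure. The multiplicative group acts on $Q$ with the positive weights $v_a$ and preserves each irreducible component. So every component contains the zero section, and $\dim Q$ equals the local dimension $\dim_0Q$.

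\emph{Step 1: leading coefficients.} Fix $x\in C$, a local parameter $t$ at $x$, and a trivialization of $\cL$ near $x$. A point $\phi\in Q$ gives power series $\phi_a(t)$ satisfying the equations of $Y$. We say that $\phi$ has \emph{order at least $\tau$} at $x$ if $\ord_x\phi_a\ge\tau w_a$ for all $a$. This is a linear condition on $\phi$. When it holds, define $e_\tau(\phi)\in\mathbb A^N$ as follows: its $a$-th coordinate is the coefficient of $t^{\tau w_a}$ in $\phi_a$, understood to be zero if $\tau w_a\notin\ZZ$.

Let $F$ be one of the equations of $Y$, of $w$-degree $u$. Every monomial of $F$, evaluated on $\phi(t)$, vanishes to order at least $\tau u$. Its coefficient of $t^{\tau u}$ is the value of that monomial at $e_\tau(\phi)$. Since $F(\phi(t))=0$, we get $F(e_\tau(\phi))=0$. Therefore
\begin{equation}\label{eq:leading}
e_\tau(\phi)\in Y^\tau .
\end{equation}

\emph{Step 2: the conditions at one point.} Let $Z\subset Q$ be a closed subset containing $0$, and let $Z(x)$ consist of its elements of order at least $\lambda$ at $x$. We claim that
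\begin{equation}\label{eq:onepoint}
\dim_0Z\le\dim_0Z(x)+\nu .
\end{equation}
List the elements of $\Lambda$ as $0=\tau_0<\tau_1<\cdots$, and let $\tau_m$ be the first one that is at least $\lambda$. Let $Z_j\subset Z$ be the set of sections of order at least $\tau_j$ at $x$. Then $Z_0=Z$ and $Z_m=Z(x)$. By \eqref{eq:leading} we have morphisms $e_{\tau_j}\colon Z_j\to Y^{\tau_j}$. The fibre over $0$ consists of the sections with $\ord_x\phi_a>\tau_jw_a$ for all $a$. This fibre is $Z_{j+1}$, because $(\ord_x\phi_a)/w_a\in\Lambda\cup\{\infty\}$. Hence
\[
\dim_0Z_j\le\dim_0Z_{j+1}+\dim Y^{\tau_j},
\]
and summing over $j<m$ proves \eqref{eq:onepoint}.

If $\sigma<1$ and all sections in $Z$ take values in $Y^\lambda$, then $e_0$ maps $Z$ to $Y^\lambda$. In that case \eqref{eq:onepoint} holds with $\nu-1$ in place of $\nu$.

\emph{Step 3: the conditions at many points.} Put
\[
s=\lfloor\theta d/\lambda\rfloor+1,\qquad s'=\lfloor\sigma\theta d/\lambda\rfloor+1\le s .
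\]
Choose distinct points $x_1,\dots,x_s\in C$, and define $Q_0=Q$ and $Q_i=Q_{i-1}(x_i)$. For $\phi\in Q_s$, the section $\phi_a$ has at least $s\lambda w_a>\theta dw_a\ge dv_a$ zeros, counted with multiplicity. As $\deg\cL^{v_a}=dv_a$, this gives $Q_s=\{0\}$.

Similarly, if $\phi\in Q_{s'}$ and $\lambda w_a\notin\ZZ$, then the number of zeros of $\phi_a$ is at least
\[
s'\lceil\lambda w_a\rceil\ge s'\lambda w_a/\sigma>dv_a ,
\]
so $\phi_a=0$. Thus the sections in $Q_{s'}$ take values in $Y^\lambda$. Note that $s'=s$ when $\sigma=1$. Applying Step 2 at each point, we obtain
\[
\dim_0Q\le s'\nu+(s-s')(\nu-1)=s(\nu-1)+s'\le(\nu-1+\sigma)\frac{\theta d}\lambda+\nu .\qedhere
\]
\end{proof}

We return to the cone $Y$ of a Sasaki manifold.

\begin{proposition}\label{prop:nef}
The class $K+\theta\,c(\lambda)L$ is nef on $\cX_v$.
\end{proposition}

\begin{proof}
The coarse space of $\cX_v$ is a subvariety of the weighted projective space $\PP(v)$. Let $\Gamma$ be an integral curve in it. Choose an integral curve in $\PP^{N-1}$ that maps onto $\Gamma$ under the finite surjection $[y_a]\mapsto[y_a^{v_a}]$. Let $C$ be its normalization, of genus $h$, and let $\cL$ be the pullback of $\cO(1)$ to $C$. Then $\phi=(y_a^{v_a})_a$ is a point of $Q(C,\cL)$ that avoids the vertex in every fibre. It defines a morphism $f\colon C\to\cX_v$ onto $\Gamma$ with $f^*L=\cL$. Set
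\[
d=\deg f^*L,\qquad b=-\deg f^*K .
\]
We must show that $b\le\theta c(\lambda)d$.

The tangent bundle of $Y\setminus\{0\}$ descends to a bundle $\mathcal E$ on $\cX_v$, with an Euler sequence $0\to\cO\to\mathcal E\to T_{\cX_v}\to0$. Since $\phi^*T_{\cY/C}=f^*\mathcal E$, this bundle on $C$ has rank $n+1$ and degree $b$.

Choose generators of the ideal of $Y$ that are eigenvectors of $\TT$; they are homogeneous for both $w$ and $v$. These generators and the data $C,\cL,\phi$ are defined over a finitely generated subring of $\CC$. Reduce modulo a general maximal ideal and pass to the algebraic closure of the residue field, of characteristic $p>0$. The following are preserved:
\begin{itemize}
\item $C$ is smooth, connected and of genus $h$, and $\deg\cL=d$;
\item $Y\setminus\{0\}$ is smooth of dimension $n+1$, the section $\phi$ avoids the vertex, and $\deg\phi^*T_{\cY/C}=b$;
\item the finitely many numbers $\dim Y^\tau$ with $\tau\in\Lambda\cap[0,\lambda]$.
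\end{itemize}
Homogeneity is a condition on the monomials that occur, so it is preserved too.

Let $C_j\to C$ be the $j$-fold Frobenius morphism over the ground field. It has degree $p^j$, and $C_j$ has genus $h$. Let $\cL_j$, $\cY_j$ and $\phi_j$ be the pullbacks of $\cL$, $\cY$ and $\phi$. The section $\phi_j$ lies in the smooth locus of $\cY_j\to C_j$, and its normal bundle $\mathcal N_j$ has degree $p^jb$. Its deformations have tangent space $H^0(\mathcal N_j)$ and obstructions in $H^1(\mathcal N_j)$ \cite[Section~I.2]{Kol}. Therefore
\[
\dim Q(C_j,\cL_j)\ge\chi(\mathcal N_j)=p^jb+(n+1)(1-h).
\]
On the other hand, Lemma~\ref{lem:upper} gives
\[
\dim Q(C_j,\cL_j)\le p^j\theta c(\lambda)d+\nu(\lambda).
\]
Dividing by $p^j$ and letting $j\to\infty$ yields $b\le\theta c(\lambda)d$.
\end{proof}

\begin{proposition}\label{prop:main}
For every $\lambda>0$ we have $\mu\lambda\le\nu(\lambda)$. If equality holds, then $\varphi_{2\pi\lambda}$ is the identity, and $-K\equiv q\mu L$ on the orbit space of $\xi$. Here $2\pi q$ is the least positive time at which the flow is the identity.
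\end{proposition}

\begin{proof}
Generators of circles are dense in $\operatorname{Lie}(\TT)$. For such a generator $\xi'$ near $\xi$, intersect the nef class of Proposition~\ref{prop:nef} with $L^{n-1}$. This gives
\[
\frac{-K\cdot L^{n-1}}{q\,L^n}\le c(\lambda)\max_a\frac{v_a/q}{w_a}.
\]
The number $c(\lambda)$ does not depend on $\xi'$, and $v_a/q\to w_a$ as $\xi'\to\xi$. By Lemma~\ref{lem:approx},
\[
\mu\lambda\le\lambda c(\lambda)=\nu(\lambda)-1+\sigma(\lambda)\le\nu(\lambda).
\]

Suppose that $\mu\lambda=\nu(\lambda)$. Then $c(\lambda)=\mu$ and $\sigma(\lambda)=1$, so $\varphi_{2\pi\lambda}$ is the identity. We may thus take $\xi'=\xi$, for which $\theta=q$. The class $D=K+q\mu L$ is nef, and $D\cdot L^{n-1}=0$ by Lemma~\ref{lem:approx}. Every integral curve $\Gamma$ is a component of an effective cycle whose class is a multiple of $L^{n-1}$. Hence $D\cdot\Gamma=0$, and $D\equiv0$.
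\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $\lambda=T_1/2\pi$. Then $\nu(\lambda)=n+1$, so $\hat S\cdot T_1=4\pi n\,\mu\lambda\le4\pi n(n+1)$.

If equality holds, then $\varphi_{T_1}$ is the identity. Since no orbit has a smaller period, the Reeb flow is a free circle action and $q=\lambda$. The orbit space $X$ is therefore a projective manifold, and $L$ is an ample line bundle with $-K_X\equiv(n+1)L$. By the Kobayashi--Ochiai theorem \cite{KO}, $(X,L)\cong(\PP^n,\cO(1))$. The cone is the complement of the zero section in $L^{-1}$, which is $\CC^{n+1}\setminus\{0\}$ with its scalar action. The converse is the case of equal weights in Example~\ref{ex:ellipsoid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geodesic}]
The hypothesis says that $S^T\ge2n(n+1)$, so $T_1\le2\pi$. Suppose that $T_1=2\pi$. Then $S^T\equiv2n(n+1)$ and equality holds in Theorem~\ref{thm:first}. Thus $M$ is the Hopf bundle over $\PP^n$, and $\omega^T\in\pi c_1(\cO(1))$ has constant scalar curvature. Its Ricci form is harmonic, so it is K\"ahler--Einstein. By \cite{BM}, it is the Fubini--Study form up to an automorphism of $\PP^n$. The connection $\eta$ now has the same curvature as the standard one. The two are gauge equivalent because $\PP^n$ is simply connected. Hence $g=g^T+\eta\otimes\eta$ is the round metric of radius $1$.
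\end{proof}

\section{Systolic inequalities for the higher periods}\label{sec:higher}

Applying Proposition~\ref{prop:main} at larger values of $\lambda$ controls the whole sequence of periods.

\begin{theorem}\label{thm:higher}
Let $M^{2n+1}$ be a compact Sasaki manifold and let $k\ge1$. Then
\[
\hat S\cdot T_k\le4\pi n(n+k),
\]
and the constant is optimal. If equality holds, then $\varphi_{T_k}$ is the identity, and on the orbit space $-K$ is numerically a positive multiple of $L$.
\end{theorem}

\begin{proof}
Take $\lambda=T_k/2\pi$. At most $k-1$ terms of the sequence of periods are smaller than $T_k$, so $\nu(\lambda)\le n+k$ by \eqref{eq:nu}. Proposition~\ref{prop:main} gives
\[
\hat S\cdot T_k=4\pi n\,\mu\lambda\le4\pi n\,\nu(\lambda)\le4\pi n(n+k).
\]
Equality forces $\mu\lambda=\nu(\lambda)$, and the same proposition gives the last assertion. Example~\ref{ex:ellipsoid} shows that the constant is attained.
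\end{proof}

\begin{corollary}\label{cor:sum}
If $M$ has finitely many simple closed Reeb orbits, of lengths $\ell_1,\dots,\ell_r$, then $\hat S\le4\pi n\sum_i1/\ell_i$.
\end{corollary}

\begin{proof}
Every period is a multiple of some $\ell_i$ and has multiplicity one. Hence
\[
\mu\lambda\le\nu(\lambda)\le n+1+\sum_i\frac{2\pi\lambda}{\ell_i}.
\]
Divide by $\lambda$ and let $\lambda\to\infty$.
\end{proof}

\section{Hilbert series method for finitely many closed orbits}\label{sec:hilbert}

We now prove Corollary~\ref{cor:sum} again, together with its equality case. We use the Hilbert series of the cone and its fixed point formula, which Martelli--Sparks--Yau \cite{MSY} applied to Sasaki geometry. The last step adapts the slicing argument of Kobayashi--Ochiai \cite{KO}.

\subsection{Poles of Hilbert series}

Let $R=\CC[Y]$, graded by the characters of $\TT$. A character $\chi$ has a \emph{weight} $u\in\RR$, defined by $\chi(\varphi_t)=e^{iut}$. The weight determines $\chi$, because the Reeb flow is dense in $\TT$. For a finitely generated graded $R$-module $E$, put
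\[
H_E(t)=\sum_u(\dim E_u)\,t^u,\qquad0<t<1.
\]
We identify $\chi$ with $t^u$, and so regard $H_E$ also as a rational function on the complex torus $\TT_\CC$. If $E\ne0$ has dimension $e$, then $\lim_{t\to1}(1-t)^eH_E(t)$ is finite and positive. This limit is the \emph{multiplicity} of $E$. It is the sum of the multiplicities of the $e$-dimensional components of the support, each counted with the generic length of $E$ along it.

Assume from now on that the simple closed orbits are $\gamma_1,\dots,\gamma_r$, of lengths $\ell_i$, and put $\beta_i=2\pi/\ell_i$. The closed cone over $\gamma_i$ is a $\TT$-invariant curve $\Gamma_i\subset Y$. Its normalization is an affine line with a coordinate of weight $\beta_i$. Denote the corresponding character by $\chi_i$.

\begin{lemma}\label{lem:poles}
Let $E$ be a finitely generated graded $R$-module. Suppose that $I\subset\{1,\dots,r\}$ contains every $i$ with $\Gamma_i\subset\operatorname{Supp}E$. Then $H_E(t)\prod_{i\in I}(1-t^{\beta_i})$ is a finite sum of powers of $t$ with integer coefficients.
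\end{lemma}

\begin{proof}
The product is a series with integer coefficients, so it is enough to show that it is a regular function on $\TT_\CC$. Let $\psi_a$ be the character of $z_a$. Every polar divisor $D$ of $H_E$ is a component of some $\{\psi_a=1\}$. Let $B$ be the set of indices $b$ with $\psi_b|_D\equiv1$. For $b\in B$ the character $\psi_b$ is a rational multiple of $\psi_a$, in additive notation. So the Reeb flow is periodic on the coordinate subspace $\CC^B$, and $Y\cap\CC^B$ is the union of $\{0\}$ and some of the $\Gamma_i$.

The Koszul complex of $E$ with respect to the coordinates $z_b$, $b\notin B$, expresses
\[
H_E\prod_{b\notin B}(1-\psi_b)
\]
as an alternating sum of Hilbert series of modules supported in $\{0\}\cup\bigcup_{i\in I}\Gamma_i$. Each such module has a finite filtration whose quotients are shifts of $\CC$ or of $\CC[\Gamma_i]$ with $i\in I$. Moreover $(1-\chi_i)H_{\CC[\Gamma_i]}$ is regular, since $\CC[\Gamma_i]$ has finite codimension in its normalization. No factor $1-\psi_b$ with $b\notin B$ vanishes identically on $D$. Hence $H_E\prod_{i\in I}(1-\chi_i)$ has no pole along $D$.
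\end{proof}

\begin{lemma}\label{lem:form}
Let $\Omega\ne0$ be a holomorphic $(n+1)$-form on $Y\setminus\{0\}$ of weight $u$. Then $\mu\le u$, with equality if and only if $\Omega$ has no zeros.
\end{lemma}

\begin{proof}
In the cone metric, $|\Omega|^2=r^{2(u-n-1)}e^{F}$, where $F$ is invariant under $\xi$ and $r\partial_r$. Let $Z$ be the zero divisor of $\Omega$. The Poincar\'e--Lelong formula and the formulas at the start of Section~\ref{sec:prelim} give
\[
\rho^T=2u\,\omega^T+i\partial\bar\partial F-2\pi[Z].
\]
Multiply by $(\omega^T)^{n-1}\wedge\eta$ and integrate over $M$. The term containing $F$ vanishes by Stokes' theorem. The integral over $Z\cap M$ is positive unless $Z$ is empty. The claim follows from \eqref{eq:mu}.
\end{proof}

\subsection{The characterization of ellipsoids}

\begin{theorem}\label{thm:ellipsoid}
Let $M^{2n+1}$ be a compact Sasaki manifold with finitely many simple closed Reeb orbits, of lengths $\ell_1,\dots,\ell_r$. Then $\hat S\le4\pi n\sum_i1/\ell_i$, with equality if and only if $M$ is an ellipsoid.
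\end{theorem}

\begin{proof}
Put $\beta=\sum_i\beta_i$, so that the inequality reads $\mu\le\beta$. Let $\widetilde Y\to Y$ be an equivariant projective resolution that is an isomorphism away from the vertex. The module $E=H^0(\widetilde Y,K_{\widetilde Y})$ is nonzero and finitely generated. The higher cohomology of $K_{\widetilde Y}$ vanishes by the Grauert--Riemenschneider theorem \cite[Corollary~2.68]{KM}. The components $W$ of the fixed locus of $\TT$ lie over the vertex, so they are compact. The localization formula in equivariant $K$-theory \cite[Section~5.11]{CG} gives the identity of rational functions
\[
H_E(t)=\sum_W\int_W\operatorname{ch}(K_W)\operatorname{td}(W)\prod_j\frac{t^{u_j}e^{x_j}}{1-t^{u_j}e^{x_j}}.
\]
Here the $x_j$ are the Chern roots of the conormal bundle of $W$, and the $u_j\ne0$ are their weights. The right side is a polynomial in the functions $(1-t^{u_j})^{-1}$, so it stays bounded as $t\to\infty$.

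By Lemma~\ref{lem:poles}, $P(t)=H_E(t)\prod_{i=1}^r(1-t^{\beta_i})$ is a finite sum of powers of $t$. Its growth at infinity shows that all its exponents are at most $\beta$. Its least exponent $u$ is the least weight of a nonzero homogeneous form $\Omega\in E$. By Lemma~\ref{lem:form},
\[
\mu\le u\le\beta .
\]

Ellipsoids give equality by Example~\ref{ex:ellipsoid}. Conversely, suppose that $\mu=\beta$. Then $P$ is a multiple of $t^\beta$, and $\Omega$ has no zeros on $Y\setminus\{0\}$. As $Y$ is normal, it follows that $E=R\,\Omega$. Thus $K_Y$ is Cartier and has a generator that is regular on $\widetilde Y$. So $Y$ has canonical singularities, and is therefore Cohen--Macaulay \cite[Theorems~5.10 and~5.22]{KM}. Since $R_0=\CC$, we also get
\begin{equation}\label{eq:HR}
H_R(t)=\prod_{i=1}^r(1-t^{\beta_i})^{-1}.
\end{equation}
The order of the pole at $t=1$ shows that $r=n+1$.

For $I\subset\{1,\dots,n+1\}$, call a graded quotient $A$ of $R$ an \emph{$I$-slice} if it is a Cohen--Macaulay domain, $H_A=\prod_{i\in I}(1-t^{\beta_i})^{-1}$, and $\Spec A$ contains no $\Gamma_j$ with $j\notin I$. In that case $\dim A=|I|$. Moreover $\Spec A$ contains every $\Gamma_i$ with $i\in I$, since otherwise Lemma~\ref{lem:poles} would make the pole of $H_A$ at $t=1$ too small. By \eqref{eq:HR}, $R$ is a slice for the full index set. We claim that if $A$ is an $I$-slice and $I\ne\emptyset$, then $A/fA$ is an $(I\setminus\{i\})$-slice for some $i\in I$ and some homogeneous $f\in A$.

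The characters occurring in $A$ span the strictly convex cone generated by the $\chi_j$, $j\in I$. Choose $i\in I$ such that $\chi_i$ lies on an extremal ray of this cone. By the formula for $H_A$, there is a nonzero $f\in A$ of character $\chi_i$. Let $A'\subset A$ be the subring spanned by the homogeneous elements with character on this ray. The other homogeneous elements span an ideal $\mathfrak p$, because the ray is extremal. Then $A/\mathfrak p\cong A'$ is a domain, so $V(\mathfrak p)$ is irreducible. The Reeb flow is periodic on $V(\mathfrak p)$, so it has dimension at most one. It contains $\Gamma_i$, since all characters of $\CC[\Gamma_i]$ lie on the ray. Hence $V(\mathfrak p)=\Gamma_i$, and $f$ does not vanish identically on $\Gamma_i$.

Put $I'=I\setminus\{i\}$. The ring $A/fA$ is Cohen--Macaulay, has Hilbert series $\prod_{j\in I'}(1-t^{\beta_j})^{-1}$, and its spectrum contains no $\Gamma_j$ with $j\notin I'$. Its multiplicity is $1/\prod_{j\in I'}\beta_j$. Every irreducible component of its spectrum has dimension $|I'|$. By Lemma~\ref{lem:poles}, the multiplicity of each component is a positive integer multiple of $1/\prod_{j\in I'}\beta_j$. So there is just one component, and $A/fA$ is generically reduced. A Cohen--Macaulay ring has no embedded primes, so $A/fA$ is a domain. This proves the claim.

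After $n+1$ steps we obtain homogeneous elements $f_0,\dots,f_n\in R$ of positive weight with $R/(f_0,\dots,f_n)=\CC$. They generate $R$ as an algebra. Since $\dim R=n+1$, they identify $Y$ with $\CC^{n+1}$, and the Reeb flow is diagonal in these coordinates. Hence $M$ is an ellipsoid.
\end{proof}

\end{document}
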